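\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Rc}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\fuk}{\mathcal{F}uk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
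\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stability conditions beyond the gluing range]{Stability Conditions and Lagrangian Cobordisms beyond the Gluing Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hensel showed that a stability condition on $D\fuk(M)$ induces one on the category of Lagrangian cobordisms $D\fuk(\C\times M)$, by placing a copy of it at each height and separating successive copies by an even phase shift $\kappa\geq 4$. We prove that every strictly decreasing sequence of reasonable stability conditions, one for each height, extends uniquely to $D\fuk(\C\times M)$, and that only weakly decreasing sequences can extend. In particular the exact range of the shift is $\kappa>0$. The proof rests on a gluing theorem for semiorthogonal decompositions with an optimal phase threshold. We also construct product stability conditions, and stability conditions attached to holomorphic families over a convex disc, as predicted by Haiden, Katzarkov and Simpson.
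\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stability conditions were introduced by Bridgeland \cite{Br} as a categorical form of slope stability for vector bundles. A stability condition $\sigma=(Z,\PP)$ on a triangulated category singles out semistable objects, gives each of them a real phase, and filters every object by semistable ones. According to the conjectures of Thomas--Yau \cite{TY} and Joyce \cite{Jo}, a holomorphic volume form should define a stability condition on the derived Fukaya category, with the periods of the form as central charge.

Biran and Cornea \cite{BC1,BC2} organised the Lagrangian cobordisms in $\C\times M$ into a Fukaya category. Its derived category is generated by the products $\gamma_h\times L$, where $\gamma_h$ is a plane curve with ends at heights $1$ and $h\geq2$. The assignment $L\mapsto\gamma_h\times L$ defines a functor $\Ic^h:D\fuk(M)\to D\fuk(\C\times M)$. Hensel \cite[Theorem~A]{He} proved that a locally-finite stability condition $\sigma$ on $D\fuk(M)$ induces one on $D\fuk(\C\times M)$ in which $\Ic^hX$ has phase $\phi(X)-\kappa h$, for any even integer $\kappa\geq4$. The copies of $\sigma$ are then too far apart to interact, and every semistable object is a direct sum of objects $\Ic^hX$.

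This is an instance of gluing along a semiorthogonal decomposition, a method due to Collins and Polishchuk \cite{CP} and recently refined by Evangelatos and Haiden \cite{EH}. Gluing requires that there be no morphisms of degree $\leq0$ between two hearts. If the phases of $\sigma$ are dense, it reaches $\kappa\geq1$ and no further. Two heights give the category of morphisms in the coefficient category. In that case Kawatani \cite{Ka1,Ka2} studied glued stability conditions and their deformations, and Mart\'inez-Romero, Rinc\'on-Hidalgo and R\"uffer \cite{MRR} found non-glued ones for coefficients in the derived category of a curve.

We allow a different stability condition at each height, and these may be arbitrarily close. Write $\sigma\leq\sigma'$ if passing from $\sigma$ to $\sigma'$ never lowers phases, and $\sigma<\sigma'$ if it raises them by at least some $\delta>0$. A stability condition is \emph{reasonable} \cite{CP} if $|Z|$ is bounded away from zero on semistable objects. The support property implies this. Our main result is the following (see Theorem~\ref{thm:main}).

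\begin{thm*}[\textbf{A}]
Let $\sigma_2>\sigma_3>\cdots$ be reasonable stability conditions on $D\fuk(M)$. There is a unique stability condition on $D\fuk(\C\times M)$ which extends $\sigma_h$ along $\Ic^h$ for every $h$. Conversely, any sequence $(\sigma_h)$ which extends satisfies $\sigma_2\geq\sigma_3\geq\cdots$.
\end{thm*}

\begin{cor*}
Let $\sigma$ be a reasonable stability condition on $D\fuk(M)\neq0$ and let $\kappa\in\R$. The rotations of $\sigma$ by the phases $-\kappa h$ extend to $D\fuk(\C\times M)$ if and only if $\kappa>0$.
\end{cor*}

For $\kappa\geq1$ local finiteness is enough, so Corollary~\ref{cor:kappa} contains Hensel's theorem. We do not know whether it is enough for $0<\kappa<1$.

\subsection{The relation to products and spectral networks}
Let $\T_n\subset D\fuk(\C\times M)$ be generated by the cobordisms with ends at heights $\leq n$. Then $\T_n\simeq\CC_n\boxtimes D\fuk(M)$, where $\CC_n=D^b(A_{n-1})$ is the corresponding category of plane curves. A split volume form on $\C\times M$ should give a product stability condition (see Theorem~\ref{thm:product}).

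\begin{thm*}[\textbf{B}]
Let $\tau=(z,\SSS)$ be any stability condition on $\CC_n$ and let $\sigma=(Z,\PP)$ be a reasonable one on $D\fuk(M)$. There is a unique stability condition on $\T_n$ with central charge $Y\boxtimes X\mapsto z(Y)Z(X)$ in which $Y\boxtimes X$ is semistable of phase $\phi(Y)+\phi(X)$ whenever $Y$ and $X$ are semistable.
\end{thm*}

Products with the derived category of a curve were treated by Liu \cite{Liu}. Aravena, Liu and Tevelev \cite[\S3]{ALT} recently constructed stability conditions on tensor products of smooth proper categories with quiver categories, in particular for the Gepner point in type~$A$. The existence part of Theorem~B overlaps with their work, although no smoothness or properness is needed here.

Theorem~A goes beyond products, because the stability condition on $M$ may vary. Haiden, Katzarkov and Simpson \cite[Conjecture~1.1]{HKS} conjectured that a holomorphic family of stability conditions over a marked surface induces a stability condition on the Fukaya category of the surface with coefficients, whose semistable objects are the spectral networks. They verified this for particular constant families with coefficients in $D^b(A_2)$. For a disc with $n$ marked points the category has the form of $\T_n$ (see Theorem~\ref{thm:family}).

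\begin{thm*}[\textbf{C}]
Let $p\mapsto(Z_p,\PP_p)$ be a holomorphic family of stability conditions on $D\fuk(M)$ over the closed unit disc, for which the boundary is strictly convex. Let $p_1,\dots,p_n$ be boundary points in clockwise order. Then $\T_n$ has a stability condition, satisfying the support property, in which $\Ic^hX$ has central charge $\int_{p_1}^{p_h}Z_p(X)\,dp$.
\end{thm*}

The proof works for any enhanced coefficient category. This settles the existence of the predicted stability condition for convex discs. We do not prove that its semistable objects are represented by spectral networks.

\subsection{Strategy of the proof of Theorem~A}
We add one height at a time, using the following general result (see Corollary~\ref{cor:sod}).

\begin{thm*}[\textbf{D}]
Let $\T=\langle\D_1,\D_2\rangle$ be a semiorthogonal decomposition, with $\Hom(\D_2,\D_1)=0$, and let $\sigma_i$ be a reasonable stability condition on $\D_i$. Put
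\[
g=\inf\{\phi(X_2)-\phi(X_1)\;:\;X_i\in\D_i\text{ semistable},\ \Hom(X_1,X_2)\neq0\}.
\]
If $g>0$, there is a unique stability condition on $\T$ extending $\sigma_1$ and $\sigma_2$. If $g<0$, there is none.
\end{thm*}

For $g\geq1$ this is ordinary gluing. For $0<g<1$ we rotate $\sigma_1$ backwards by $1-g$ and glue. On the semistable objects of the result, the desired central charge differs from the glued one by factors in a sector of angle less than $\pi$. Bridgeland's deformation theorem can be iterated across any such sector. In the presence of the support property this is a form of the effective deformation results of Bayer, Macr\`i and Stellari \cite[Appendix~A]{BMS} and Bayer \cite{Ba}. Finally, the projections to the two components spread phases by less than $1$, which forces the deformed stability condition to restrict to $\sigma_1$ and $\sigma_2$.

\subsection{Organization of the paper}
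Section~\ref{sec:cob} collects what we need about cobordisms. Section~\ref{sec:stab} fixes notation and states the main theorem. Section~\ref{sec:glue} proves Theorem~D, and Section~\ref{sec:appl} proves Theorems~B and~C. The proof of the main theorem is given in Section~\ref{sec:proof}. Appendix~\ref{app} contains an elementary lemma on slicings.

\section{Lagrangian Cobordisms}\label{sec:cob}

We work in the setting of \cite[\S\S2--3]{He}, over a field $\kk$. Put $\D=D\fuk(M)$ and $\T=D\fuk(\C\times M)$. Besides the functors $\Ic^h:\D\to\T$ for $h\geq2$, there are exact functors $\Rc_j:\T\to\D$ for $j\geq1$, which restrict a cobordism to its end at height $j$. They are induced by pullback of $A_\infty$-modules. We use only the following facts, established in \cite[\S3.2, Proposition~5.1, Lemma~7.1]{He} on the basis of \cite{BC2}.

\begin{itemize}
\item[(F1)] $\Rc_h\Ic^h\cong\id$, $\Rc_1\Ic^h\cong[-1]$, and $\Rc_j\Ic^h=0$ for $j\neq1,h$.
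\item[(F2)] Every object of $\T$ is an iterated extension of objects $\Ic^hX$.
\item[(F3)] The space $\Hom(\Ic^{h'}X',\Ic^hX)$ vanishes for $h'<h$. For $h'\geq h$ the functor $\Rc_1[1]$ identifies it with $\Hom(X',X)$.
\end{itemize}

Let $\T_n$ be the triangulated subcategory generated by $\Ic^2\D,\dots,\Ic^n\D$, and set $\T_1=0$ and $\T_\infty=\T$. Each $\Ic^h$ is fully faithful, and $\T_n=\langle\Ic^n\D,\T_{n-1}\rangle$ is a semiorthogonal decomposition. So every $E\in\T_n$ lies in a triangle
\begin{equation}\label{eq:tri}
E'\to E\to\Ic^n\Rc_nE\to E'[1],\qquad E'\in\T_{n-1}.
\end{equation}
By the five lemma, for $E\in\T_n$ and $X\in\D$ we have
\begin{align}
\Hom(E,\Ic^nX)&\cong\Hom(\Rc_nE,X),\label{eq:top}\\
\Hom(\Ic^hX,E)&\cong\Hom(X,\Rc_1E[1])\qquad(h\geq n),\label{eq:high}\\
\Hom(E,\Ic^2X)&\cong\Hom(\Rc_1E[1],X).\label{eq:low}
\end{align}

For triangulated categories $\CC,\D$ with dg enhancements over $\kk$, let $\CC\boxtimes\D$ be the homotopy category of the pretriangulated hull of the tensor product of the enhancements. Morphisms between objects $Y\boxtimes X$ are given by the K\"unneth formula. Let $\mathbf N$ be the $\kk$-linear category with objects $\gamma_2,\dots,\gamma_n$ and one basic morphism $\gamma_{h'}\to\gamma_h$ for each $h'\geq h$. Its triangulated hull is $\CC_n=D^b(A_{n-1})$.

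\begin{lem}\label{lem:tensor}
There is an equivalence $\T_n\simeq\CC_n\boxtimes\D$ taking $\Ic^hX$ to $\gamma_h\boxtimes X$.
\end{lem}

\begin{proof}
Enhance $\T$ and $\D$ by dg categories of $A_\infty$-modules, so that $\Rc_1$ is a dg functor. Let $\mathbf B$ be the dg category of pairs $(h,X)$, $2\leq h\leq n$, whose morphism complex from $(h',X')$ to $(h,X)$ is $\hom(\Ic^{h'}X',\Ic^hX)$ if $h'\geq h$ and zero otherwise. By (F3) the evident functor from $\mathbf B$ to the enhancement of $\T_n$ is quasi-fully faithful, and its image generates. By (F1) and (F3), the functor $(h,X)\mapsto(\gamma_h,\Rc_1\Ic^hX[1])$ is a quasi-equivalence from $\mathbf B$ to the tensor product of $\mathbf N$ with the enhancement of $\D$.
\end{proof}

\section{A Stability Condition on $D\fuk(\C\times M)$}\label{sec:stab}

\subsection{Stability conditions and related notions}
We use the definition of \cite{Br}, as in \cite[Definition~4.1]{He}, and impose finiteness conditions separately. Semistable objects are nonzero, and HN stands for Harder--Narasimhan. For an interval $I$, let $\PP(I)$ be the extension closure of the $\PP(\phi)$ with $\phi\in I$. If $|I|<1$, this category is quasi-abelian, and its strict exact sequences are the triangles with all three vertices in $\PP(I)$ \cite[Lemma~4.3]{Br}. The mass $m_\sigma(E)$ is the sum of the values of $|Z|$ on the HN factors of $E$. For $0\leq\epsilon<\frac12$ and $E\in\PP([t-\epsilon,t+\epsilon])$ we have
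\begin{equation}\label{eq:mass}
\cos(\pi\epsilon)\,m_\sigma(E)\leq\Re\bigl(e^{-i\pi t}Z(E)\bigr)\leq|Z(E)|.
\end{equation}

\begin{df}
A stability condition $\sigma=(Z,\PP)$
\begin{enumerate}
\item is \emph{locally-finite} if there is $\eta>0$ such that $\PP(I)$ has finite length whenever $|I|<\eta$;
\item is \emph{reasonable} if the infimum of $|Z(X)|$ over semistable $X$ is positive;
\item has the \emph{support property} if $Z$ factors through a homomorphism $v$ to a lattice of finite rank, and $\|v(X)\|\leq C|Z(X)|$ for a constant $C$ and all semistable $X$.
\end{enumerate}
\end{df}

Clearly (3) implies (2). By \eqref{eq:mass}, (2) implies (1) with $\eta=1$.

For $t\in\R$ let $\sigma+t$ be the stability condition with central charge $e^{i\pi t}Z$ and slicing $\phi\mapsto\PP(\phi-t)$. It has the same semistable objects as $\sigma$, with phases raised by $t$. For $\sigma'=(Z',\PP')$, the following three conditions are equivalent:
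\begin{itemize}
\item $\Hom(\PP(\phi),\PP'(\psi))=0$ whenever $\phi>\psi$;
\item $\PP(\phi)\subset\PP'(\geq\phi)$ for all $\phi$;
\item $\PP'(\phi)\subset\PP(\leq\phi)$ for all $\phi$.
\end{itemize}
If they hold we write $\sigma\leq\sigma'$. Up to direction, this is one of the relations used by Li \cite{Li}. We write $\sigma<\sigma'$ if $\sigma+\delta\leq\sigma'$ for some $\delta>0$. Bridgeland's distance $d(\sigma,\sigma')$ between the slicings is at most $\epsilon$ exactly when $\sigma-\epsilon\leq\sigma'\leq\sigma+\epsilon$.

\begin{thm}[{\cite[Theorem~7.1]{Br}}]\label{thm:Br}
There is an absolute constant $\epsilon_0\in(0,\frac18)$ with the following property. Let $\sigma=(Z,\PP)$ be reasonable, let $0<\epsilon<\epsilon_0$, and let $W$ be a homomorphism with $|W(X)-Z(X)|<\sin(\pi\epsilon)|Z(X)|$ for all semistable $X$. Then there is a stability condition $\sigma'$ with central charge $W$ and $d(\sigma,\sigma')<\epsilon$.
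\end{thm}

In Bridgeland's proof $\epsilon_0$ depends on $\sigma$ only through the requirement that $\PP(I)$ have finite length for $|I|\leq8\epsilon_0$. This is automatic when $\sigma$ is reasonable.

\begin{df}
A stability condition $\rho=(\ZZ,\QQ)$ \emph{extends} $\sigma=(Z,\PP)$ along an exact functor $F$ if $\ZZ\circ F=Z$ and $F\PP(\phi)\subset\QQ(\phi)$ for all $\phi$. It \emph{restricts} to a triangulated subcategory if that subcategory contains the HN factors of all its objects.
\end{df}

\subsection{The main theorem}
The following theorem and its corollary are proved in Section~\ref{sec:proof}.

\begin{thm}\label{thm:main}
Let $2\leq N\leq\infty$, and let $\sigma_h=(Z_h,\PP_h)$ be a stability condition on $\D$ for each integer $h$ with $2\leq h\leq N$.
\begin{enumerate}
\item Suppose that the $\sigma_h$ are reasonable and that $\sigma_h+\delta_h\leq\sigma_{h-1}$ with $\delta_h>0$ for $h\geq3$. Then there is a unique stability condition $\rho$ on $\T_N$ extending $\sigma_h$ along $\Ic^h$ for all $h$. Its central charge is $\sum_hZ_h\circ\Rc_h$.
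\item For finite $n\leq N$, $\rho$ restricts to a reasonable stability condition on $\T_n$, which has the support property if the $\sigma_h$ do. If $\inf_h\delta_h>0$, then $\rho$ is locally-finite.
\item Conversely, if some stability condition on $\T_N$ extends all the $\sigma_h$, then $\sigma_h\leq\sigma_{h-1}$ for $h\geq3$.
\end{enumerate}
\end{thm}

\subsection{A consequence and an example}

\begin{cor}\label{cor:kappa}
Let $\sigma$ be a locally-finite stability condition on $\D\neq0$ and let $\kappa\in\R$. If $0<\kappa<1$, assume that $\sigma$ is reasonable. A stability condition on $\T$ extending $\sigma-\kappa h$ along $\Ic^h$ for all $h$ exists if and only if $\kappa>0$. It is then unique and locally-finite.
\end{cor}

For even integers $\kappa\geq4$ this is Hensel's stability condition, by uniqueness.

\begin{ex}
For $M=T^2$, mirror symmetry gives a stability condition $\sigma$ on $\D$ with dense phases and with central charge in $\mathbb Z[i]$ \cite[\S4]{He}. It is therefore reasonable. Let $0<\kappa<1$ and $\sigma_h=\sigma-\kappa h$. For every $t$ the hearts $\PP_2((t,t+1])$ and $\PP_3((t,t+1])$ share an object $X\neq0$, and $\Hom(\Ic^3X,\Ic^2X)\neq0$. So these hearts never satisfy the hypothesis of \cite{CP,EH}.

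The extension has semistable objects that mix the heights. Let $\tau$ be the stability condition on $\CC_3$ whose heart has simple objects $\gamma_2$ and $\gamma_3[1]$, of mass $1$ and of phases $-2\kappa<1-3\kappa$. The cone $Y$ of $\gamma_3\to\gamma_2$ is $\tau$-stable. By uniqueness, $\rho|_{\T_3}$ is the product of $\tau$ and $\sigma$ given by Theorem~\ref{thm:product}. So $Y\boxtimes X$ is semistable for every semistable $X$.
\end{ex}

\section{Deforming and gluing stability conditions}\label{sec:glue}

In this section all triangulated categories are arbitrary.

\subsection{Deformation across a sector}
The first lemma is a one-sided form of \cite[Lemma~6.4]{Br}.

\begin{lem}\label{lem:compare}
Let $\sigma=(Z,\PP)$ and $\sigma'=(Z',\PP')$ satisfy $d(\sigma,\sigma')<1$. If $\Im(Z'(A)/Z(A))\geq0$ for all $\sigma$-semistable $A$, then $\sigma\leq\sigma'$. If it is always $\leq0$, then $\sigma'\leq\sigma$. In particular $Z=Z'$ implies $\sigma=\sigma'$.
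\end{lem}

\begin{proof}
Assume the first inequality. Suppose that the first $\sigma$-HN factor $A$ of some $E\in\PP'(\phi)$ has phase $\psi>\phi$. There is a triangle $B[-1]\to A\to E$ with $B\in\PP(<\psi)$. Since $d<1$, we have $B[-1]\in\PP'(<\psi)$ and $A\in\PP'(>\psi-1)$. Hence $A\in\PP'((\psi-1,\psi))$, so $\Im(Z'(A)/Z(A))<0$, a contradiction. The second assertion is dual, using the last HN factor.
\end{proof}

For $a\leq b<a+1$ let $\Sigma[a,b]$ be the convex sector $\{re^{i\pi t}:r>0,\ a\leq t\leq b\}$.

\begin{prop}\label{prop:sector}
Let $\sigma=(Z,\PP)$ be reasonable and let $a\leq b<a+1$. Let $W$ be a homomorphism such that the ratios $W(A)/Z(A)$, for $A$ semistable, lie in a compact subset of $\Sigma[a,b]$. Then there is a unique stability condition $\sigma'$ with central charge $W$ and
\[
\sigma+a\leq\sigma'\leq\sigma+b.
\]
There is a constant $C$ with $m_\sigma(A)\leq C|W(A)|$ for all $\sigma'$-semistable $A$. Hence $\sigma'$ is reasonable. If $\sigma$ has the support property for $v$ and $W$ factors through $v$, then $\sigma'$ has it too.
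\end{prop}

\begin{proof}
Two solutions have distance at most $b-a<1$, so uniqueness follows from Lemma~\ref{lem:compare}.

After rotating $\sigma$ we may assume that $a=-b$ and $0\leq b<\frac12$. The ratios then lie in a compact subset of the open right half-plane. Multiply $W$ by a small positive number and put $V=W-Z$. We obtain $c>1$ such that $c|V(A)|\leq|Z(A)|$ for all semistable $A$.

Let $K=2/(c-1)$. Choose $n$ so large that $\epsilon=K/n$ satisfies
\[
\epsilon<\epsilon_0,\qquad 2b+\epsilon<1,\qquad c\cos^n(\pi\epsilon)-1\geq1/K.
\]
This is possible because $\cos^n(\pi K/n)\to1$. For $0\leq j\leq n$ put
\[
Z_j=Z+\tfrac jnV,\qquad c_j=c\cos^j(\pi\epsilon)-\tfrac jn\geq1/K.
\]
We construct inductively stability conditions $\sigma_j$ with central charge $Z_j$ such that
\begin{equation}\label{eq:ind}
d(\sigma,\sigma_j)\leq b,\qquad c_j|V(A)|\leq|Z_j(A)|\ \text{ for all $\sigma_j$-semistable }A.
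\end{equation}
We start with $\sigma_0=\sigma$. By \eqref{eq:mass}, the conditions \eqref{eq:ind} give
\begin{equation}\label{eq:ind2}
\cos(\pi b)\,m_\sigma(A)\leq|Z(A)|\leq(1+K)|Z_j(A)|
\end{equation}
for $\sigma_j$-semistable $A$. So $\sigma_j$ is reasonable. For such $A$ we also have
\[
|Z_{j+1}(A)-Z_j(A)|\leq\epsilon|Z_j(A)|<\sin(\pi\epsilon)|Z_j(A)|.
\]
Theorem~\ref{thm:Br} therefore provides $\sigma_{j+1}$ with $d(\sigma_j,\sigma_{j+1})<\epsilon$.

The distance from $\sigma_{j+1}$ to $\sigma\pm b$ is at most $2b+\epsilon<1$. On $\sigma$-semistable objects, $Z_{j+1}/Z$ is a convex combination of $1$ and $W/Z$, so it lies in $\Sigma[-b,b]$. Lemma~\ref{lem:compare}, applied to $\sigma-b$ and to $\sigma+b$, gives $d(\sigma,\sigma_{j+1})\leq b$.

Now let $A$ be $\sigma_{j+1}$-semistable. Summing \eqref{eq:ind} over its $\sigma_j$-HN factors and using \eqref{eq:mass}, we get
\[
c_j|V(A)|\leq m_{\sigma_j}(A)\leq|Z_j(A)|/\cos(\pi\epsilon).
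\]
Thus $|Z_{j+1}(A)|\geq(c_j\cos(\pi\epsilon)-\frac1n)|V(A)|\geq c_{j+1}|V(A)|$, which completes the induction.

Take $\sigma'=\sigma_n$. The mass bound is \eqref{eq:ind2}. The assertion on the support property follows because $\|v(A)\|$ is bounded by a multiple of $m_\sigma(A)$.
\end{proof}

\subsection{Gluing}

\begin{lem}\label{lem:amp}
Let $\rho$ be a stability condition on $\T$, let $\PP$ be a slicing of $\D$, let $R:\T\to\D$ be exact, and let $a\in\R$. Suppose that $RE=0$ and that every HN factor $A$ of $E$ satisfies $RA\in\PP([\phi(A)+a,\phi(A)+a+1])$. Then $R$ kills all HN factors of $E$.
\end{lem}

\begin{proof}
Let $A\to E\to B$ be the triangle given by the first HN factor, of phase $\phi$. The object $RB\cong RA[1]$ lies both in $\PP(\geq\phi+a+1)$ and in $\PP(<\phi+a+1)$. Hence $RA=RB=0$, and we continue with $B$.
\end{proof}

Consider a family of exact functors $F_i:\D_i\to\T$ and $R_i:\T\to\D_i$ such that $R_iF_i\cong\id$, $R_jF_i=0$ for $j\neq i$, and every object of $\T$ is an iterated extension of objects $F_iX$. We call stability conditions $\sigma_i=(Z_i,\PP_i)$ on the $\D_i$ \emph{separated} if the following holds.
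\begin{itemize}
\item[(G)] For all $\psi\in\R$, $X\in\PP_i(>\psi)$ and $X'\in\PP_j(\leq\psi)$, every morphism $F_iX\to F_jX'[1]$ is zero if $i\neq j$, and comes from $\D_i$ if $i=j$.
\end{itemize}
For semiorthogonal decompositions the next lemma is the simplest case of the gluing in \cite{CP}. It is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:sep}
Let the $\sigma_i$ be separated, and let $\QQ(\phi)$ be the extension closure of the categories $F_i\PP_i(\phi)$. Then $(\sum_iZ_i\circ R_i,\QQ)$ is a stability condition on $\T$. An object $E$ lies in $\QQ(I)$ if and only if $R_iE\in\PP_i(I)$ for all $i$, and its mass is $\sum_im_{\sigma_i}(R_iE)$.
\end{lem}

\begin{thm}\label{thm:glue}
Let the family be finite and the $\sigma_i$ reasonable. Suppose that there are numbers $\theta_i\in[a,b]$, with $b<a+1$, such that the $\sigma_i-\theta_i$ are separated. Then there is a unique stability condition $\rho=(\ZZ,\QQ)$ on $\T$ extending $\sigma_i$ along $F_i$ for all $i$. It is reasonable, and it has the support property if the $\sigma_i$ do. If $\rho_0$ is obtained from the $\sigma_i-\theta_i$ by Lemma~\ref{lem:sep}, then $\rho_0+a\leq\rho\leq\rho_0+b$.
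\end{thm}

\begin{proof}
Write $\rho_0=(\ZZ_0,\QQ_0)$ and put $\ZZ=\sum_iZ_i\circ R_i$. The mass formula shows that $\rho_0$ is reasonable. It also shows that $\rho_0$ has the support property for $\bigoplus_iv_i\circ R_i$ if each $\sigma_i$ has it for $v_i$.

If $E$ is $\rho_0$-semistable, the nonzero terms of $\ZZ_0(E)=\sum_ie^{-i\pi\theta_i}Z_i(R_iE)$ lie on one ray. Hence $\ZZ(E)/\ZZ_0(E)$ is a convex combination of the numbers $e^{i\pi\theta_i}$. Proposition~\ref{prop:sector} gives a stability condition $\rho=(\ZZ,\QQ)$ with $\rho_0+a\leq\rho\leq\rho_0+b$ and with the stated finiteness properties.

Since $\QQ(\phi)\subset\QQ_0([\phi-b,\phi-a])$, we have
\[
R_j\QQ(\phi)\subset\PP_j([\phi+\theta_j-b,\ \phi+\theta_j-a]).
\]
By Lemma~\ref{lem:amp}, both $\rho$ and $\rho_0$ restrict to $\mathcal K_i=\bigcap_{j\neq i}\ker R_j$. On $\mathcal K_i$, the stability conditions $\rho$ and $\rho_0+\theta_i$ have the same central charge $Z_i\circ R_i$, and their distance is at most $b-a<1$. So they coincide by Lemma~\ref{lem:compare}. Therefore
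\[
F_i\PP_i(\phi)\subset\mathcal K_i\cap\QQ_0(\phi-\theta_i)\subset\QQ(\phi),
\]
and $\rho$ extends $\sigma_i$.

Any extension $(\ZZ',\QQ')$ has $\ZZ'=\ZZ$, because the objects $F_iX$ generate $K_0(\T)$. It also satisfies $\QQ_0(\phi)\subset\QQ'([\phi+a,\phi+b])$, as one checks on the generators of $\QQ_0(\phi)$. So it equals $\rho$, by the uniqueness in Proposition~\ref{prop:sector}.
\end{proof}

\begin{cor}\label{cor:sod}
Theorem~D holds. For $g>0$ the extension is reasonable, and it has the support property if $\sigma_1$ and $\sigma_2$ do.
\end{cor}

\begin{proof}
If $g<0$, an extension would have a nonzero morphism from a semistable object to one of smaller phase.

If $g>0$, put $\delta=\min(g,1)$, $\theta_1=1-\delta$ and $\theta_2=0$. Let $F_i$ be the inclusions and $R_i$ the projections. The only case of (G) to be checked for the $\sigma_i-\theta_i$ is
\[
\Hom\bigl(\PP_1(>\psi+1-\delta),\ \PP_2(\leq\psi+1)\bigr)=0.
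\]
It holds because all the phase differences involved are less than $\delta\leq g$. Now apply Theorem~\ref{thm:glue} with $[a,b]=[0,1-\delta]$.
\end{proof}

\section{Products and holomorphic families}\label{sec:appl}

\subsection{Products}
Call a heart \emph{finite} if it has finite length and finitely many simple objects, each with endomorphism ring $\kk$. For a stability condition $\tau=(z,\SSS)$ put $\A_\psi=\SSS((\psi,\psi+1])$.

\begin{thm}\label{thm:product}
Let $\CC$ and $\D$ be enhanced triangulated categories over $\kk$. Let $\tau=(z,\SSS)$ be a stability condition on $\CC$, and let $\sigma=(Z,\PP)$ be a reasonable one on $\D$.
\begin{enumerate}
\item Suppose that $\A_\psi$ is finite, with simple objects $S_i$. Then there is a unique stability condition $\rho_\psi$ on $\CC\boxtimes\D$ with central charge $Y\boxtimes X\mapsto z(Y)Z(X)$ in which $S_i\boxtimes X$ is semistable of phase $\phi(S_i)+\phi(X)$ for all $i$ and all semistable $X$. It is reasonable, and it has the support property if $\sigma$ does.
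\item If $\CC$ is the derived category of a Dynkin quiver, then every $\A_\psi$ is finite. In $\rho_\psi$, the object $Y\boxtimes X$ is semistable of phase $\phi(Y)+\phi(X)$ for all semistable $Y$ and $X$.
\end{enumerate}
\end{thm}

Together with Lemma~\ref{lem:tensor} this proves Theorem~B.

\begin{proof}
(1) The $S_i$ are stable and generate $\CC$. Take a minimal, strictly unital $A_\infty$-model of the full subcategory on the $S_i$. Its only morphisms of degree $\leq0$ are the multiples of the identities. A product $\mu^d$ of morphisms of positive degree has degree at least $2$. So killing all morphisms of positive degree is an $A_\infty$-functor. We obtain enhanced functors $r_i:\CC\to D^b(\kk)$ with $r_iS_i=\kk$ and $r_iS_j=0$ for $j\neq i$. Put
\[
F_i=S_i\boxtimes-,\qquad R_i=r_i\boxtimes\id,\qquad\theta_i=\phi(S_i),\qquad\sigma_i=(|z(S_i)|Z,\PP)+\theta_i.
\]
The $\theta_i$ lie in a closed interval of length less than $1$. For $X\in\PP(>t)$ and $X'\in\PP(\leq t)$, the K\"unneth formula gives
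\[
\Hom(S_i\boxtimes X,S_j\boxtimes X'[1])=\Hom(S_i,S_j)\otimes\Hom(X,X'[1]),
\]
because $\Hom^{<0}(S_i,S_j)=0$ and $\Hom^{\leq0}(X,X')=0$. Hence the $\sigma_i-\theta_i$ are separated, and Theorem~\ref{thm:glue} applies. The central charge $\ZZ$ of the extension is the product, since the $S_i$ generate $K_0(\CC)$.

(2) Up to shift, $\CC$ has finitely many indecomposable objects, each with endomorphism ring $\kk$. So $\tau$ has finitely many phases modulo $\mathbb Z$, and any heart has finitely many indecomposables. If $G$ is their sum, then $\dim\Hom(G,-)$ increases strictly along proper inclusions in the heart. Thus every heart is finite.

We show that $\rho_\psi$ does not change when $\psi$ crosses a phase $\alpha$ of $\tau$. Choose $\psi<\alpha<\psi'<\psi+1$ such that $\alpha$ is the only phase in $[\psi,\psi']$. Let $\rho_0'=(\ZZ_0',\QQ_0')$ be the auxiliary stability condition of Theorem~\ref{thm:glue} used to construct $\rho_{\psi'}$. The simple objects of $\A_{\psi'}$ have phases in $[\psi',\alpha+1]$, so
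\begin{equation}\label{eq:between}
\rho_0'+\psi'\leq\rho_{\psi'}\leq\rho_0'+\alpha+1,
\end{equation}
and $\ZZ/\ZZ_0'\in\Sigma[\psi',\alpha+1]$ on $\rho_0'$-semistable objects.

Let $S'$ be a simple object of $\A_{\psi'}$. Either $S'\in\A_\psi$, or $S'[-1]$ is stable of phase $\alpha$. In the first case $S'$ is an extension of simple objects of $\A_\psi$, whose phases lie in $[\alpha,\alpha+1]$. In the second case $S'[-1]$ is simple in $\A_\psi$, because $\alpha$ is the smallest phase of that heart. In both cases, for $X\in\PP(\phi)$, the $\rho_\psi$-phases of $S'\boxtimes X$ lie in $[\phi+\alpha,\phi+\alpha+1]$. Therefore
\[
\rho_0'+\alpha\leq\rho_\psi\leq\rho_0'+\alpha+1.
\]
In particular $d(\rho_0'+\psi',\rho_\psi)<1$, and Lemma~\ref{lem:compare} improves the lower bound to $\rho_0'+\psi'\leq\rho_\psi$. So $\rho_\psi$ also satisfies \eqref{eq:between}, and $\rho_\psi=\rho_{\psi'}$ by Proposition~\ref{prop:sector}.

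Thus $\rho_\psi$ is independent of $\psi$. A stable object $Y$ is simple in $\A_\psi$ when $\psi$ is slightly smaller than $\phi(Y)$. A semistable object is an extension of stable ones of the same phase. The claim follows.
\end{proof}

\begin{rem}
The borderline case of Theorem~\ref{thm:main} can go either way. Two equal stability conditions at every height never extend, by Corollary~\ref{cor:kappa}. On the other hand $\sigma_2=(2Z,\PP)$ and $\sigma_3=(Z,\PP)$ extend to $\T_3$. For this, apply Theorem~\ref{thm:product} to the stability condition on $\CC_3$ in which $\gamma_3$ and the cone of $\gamma_3\to\gamma_2$ both have phase $0$ and mass $1$.
\end{rem}

\subsection{Holomorphic families}
Fix a homomorphism $v$ from $K_0(\D)$ to a lattice $\Lambda$ of finite rank. Let $\Stab(\D)$ be the complex manifold of stability conditions with the support property for $v$. The central charge is a local biholomorphism to $\Hom(\Lambda,\C)$, the distance $d$ is continuous, and the constant in the support property can be chosen locally uniformly \cite{Br,Ba}.

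Let $p\mapsto\sigma_p=(Z_p,\PP_p)$ be a holomorphic map from a neighbourhood of the closed unit disc to $\Stab(\D)$. We say that the boundary is \emph{strictly convex} if there is $c_0>0$ such that
\begin{equation}\label{eq:convex}
\Re\Bigl(1+p\,\frac{\partial_pZ_p(X)}{Z_p(X)}\Bigr)\geq c_0\quad\text{for $|p|=1$ and all $\sigma_p$-semistable $X$.}
\end{equation}
For $\D=D^b(\kk)$ this is the classical condition for a primitive of $Z_p$ to map the disc onto a strictly convex domain. Every holomorphic family satisfies it on sufficiently small discs, after rescaling the coordinate.

\begin{thm}\label{thm:family}
Assume \eqref{eq:convex}, and let $p_1,\dots,p_n$ be distinct points of the unit circle in clockwise order. Then $\T_n$ has a stability condition with the support property and with central charge
\[
\ZZ(E)=\sum_{h=2}^n\int_{p_1}^{p_h}Z_p(\Rc_hE)\,dp.
\]
\end{thm}

Some hypothesis on the boundary is needed. For $\D=D^b(\kk)$, $Z_p(\kk)=e^{4p}$ and $p_2-p_1=\pi i/2$, the prescribed central charge on $\T_2$ is zero.

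\begin{lem}\label{lem:mono}
Let $s\mapsto\mu_s$ be a path in $\Stab(\D)$ whose central charge $U_s$ is of class $C^1$. Suppose that for each $s$ the infimum of $\Im(\dot U_s(X)/U_s(X))$ over $\mu_s$-semistable $X$ is positive. Then $\mu_s<\mu_t$ whenever $s<t$.
\end{lem}

\begin{proof}
Fix $s$. By the support property, $\dot U_s/U_s$ is bounded on $\mu_s$-semistable objects, and $U_{s+r}/U_s=1+r\dot U_s/U_s+o(r)$ uniformly on them. Apply Lemma~\ref{lem:compare} to $\mu_s+cr$ and $\mu_{s+r}$, with $c>0$ small. This gives $\mu_s<\mu_{s+r}$ for small $r>0$, and $\mu_{s+r}<\mu_s$ for small $r<0$. The lemma follows by transitivity and connectedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
We attach a stability condition to each chord of the disc, and show that the chords issuing from $p_1$ are strictly ordered.

\textbf{Step 1: tangents.} For $s\in\R$ and $p=e^{i\pi s}$, put $\nu_s=\sigma_p+(s+\frac12)$. Write $\nu_s=(W_s,\NN_s)$, so that $W_s=ipZ_p$, and put $W_{s,t}=\int_s^tW_u\,du$. Then $\nu_{s+2}=\nu_s+2$, and $W_{s,s+2}=0$ by Cauchy's theorem. Since
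\[
\dot W_s/W_s=i\pi(1+p\,\partial_pZ_p/Z_p),
\]
condition \eqref{eq:convex} and Lemma~\ref{lem:mono} give $\nu_s<\nu_t$ for $s<t$.

\textbf{Step 2: chords.} Fix $s<t<s+2$. We claim that the ratios $W_{s,t}(X)/W_s(X)$, for $X$ $\nu_s$-semistable, lie in a compact subset of the open upper half-plane. They are bounded by the support property, so it remains to bound their imaginary parts from below.

Let $X\in\NN_s(\phi)$ and put $\ell(w)=\Im(e^{-i\pi\phi}w)$. Take the triangle $A\to X\to B$ with $A\in\NN_t(>\phi+1)$ and $B\in\NN_t(\leq\phi+1)$. From $\nu_s\leq\nu_t\leq\nu_s+2$ we get $A[1]\in\NN_s(>\phi)$ and $B[-1]\in\NN_s(\leq\phi)$. Hence
\[
B\in\NN_s(\geq\phi),\qquad A\in\NN_s(\leq\phi)=\NN_{s+2}(\leq\phi+2).
\]
By monotonicity,
\[
B\in\NN_u([\phi,\phi+1])\ \ (s\leq u\leq t),\qquad A\in\NN_u([\phi+1,\phi+2])\ \ (t\leq u\leq s+2).
\]
So $\ell(W_u(B))\geq0$ on the first range of $u$, and $\ell(W_u(A))\leq0$ on the second.

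For $u$ in the middle third of either range, Step~1 lets us shrink the corresponding phase interval at both ends by some $\delta>0$ independent of $u$ and $X$. There we have
\[
\ell(W_u(B))\geq\sin(\pi\delta)\,m_{\nu_u}(B),\qquad\text{respectively}\qquad-\ell(W_u(A))\geq\sin(\pi\delta)\,m_{\nu_u}(A).
\]
Now use $W_{s,t}=-W_{t,s+2}$ and the support property. With positive constants $c,c'$ independent of $X$, we obtain
\begin{align*}
\ell(W_{s,t}(X))&=\ell(W_{s,t}(B))-\ell(W_{t,s+2}(A))\\
&\geq c\bigl(\|v(B)\|+\|v(A)\|\bigr)\geq c\|v(X)\|\geq c'|W_s(X)|.
\end{align*}
This proves the claim.

By Proposition~\ref{prop:sector} there is $\mu_{s,t}\in\Stab(\D)$ with central charge $W_{s,t}$ and
\begin{equation}\label{eq:chord}
\nu_s<\mu_{s,t}<\nu_s+1.
\end{equation}
These properties determine $\mu_{s,t}$, by Lemma~\ref{lem:compare}. The inequalities \eqref{eq:chord} are open conditions, so $\mu_{s,t}$ depends continuously on $(s,t)$.

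\textbf{Step 3: the chords increase.} We first show that $\mu_{t,s+2}=\mu_{s,t}+1$. Both sides are continuous in $t\in(s,s+2)$ and have central charge $-W_{s,t}$. So it suffices to treat $t$ close to $s$.

As $t\downarrow s$, the arguments of $W_{s,t}/W_s$ on $\nu_s$-semistable objects tend uniformly to $0$. The arguments of $W_{t,s+2}/W_t=-W_{s,t}/W_t$ on $\nu_t$-semistable objects tend uniformly to $\pi$. By Proposition~\ref{prop:sector}, $d(\mu_{s,t},\nu_s)\to0$ and $d(\mu_{t,s+2},\nu_t+1)\to0$. So the two sides eventually have distance less than $1$, and they agree by Lemma~\ref{lem:compare}.

Applying \eqref{eq:chord} to $\mu_{t,s+2}$ now gives $\mu_{s,t}<\nu_t<\mu_{s,t}+1$. Hence there is $\delta>0$ such that every $\mu_{s,t}$-semistable $X$ of phase $\phi$ lies in $\NN_t([\phi+\delta,\phi+1-\delta])$. Therefore
\[
\Im\frac{W_t(X)}{W_{s,t}(X)}\geq\sin(\pi\delta)\,\frac{m_{\nu_t}(X)}{|W_{s,t}(X)|}.
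\]
The right side is bounded away from zero by the support property of $\nu_t$. Since $\partial_tW_{s,t}=W_t$, Lemma~\ref{lem:mono} gives $\mu_{s,t}<\mu_{s,t'}$ for $s<t<t'<s+2$.

\textbf{Step 4: conclusion.} Write $p_1=e^{i\pi s}$ and $p_h=e^{i\pi t_h}$ with $s+2>t_2>\dots>t_n>s$. Let $\sigma_h$ be $\mu_{s,t_h}$ with its central charge multiplied by $\pi$. That central charge is $\int_{p_1}^{p_h}Z_p\,dp$, and $\sigma_2>\dots>\sigma_n$ by Step~3. Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We return to the notation of Section~\ref{sec:cob}. We may assume that $\delta_h\leq1$ for all $h$.

\begin{lem}\label{lem:topamp}
Under the hypotheses of Theorem~\ref{thm:main}(1), let $(\ZZ,\QQ)$ be any stability condition on $\T_N$ extending the $\sigma_h$. If $3\leq n\leq N$ is finite and $E\in\T_n\cap\QQ(\phi)$, then $\Rc_nE\in\PP_n([\phi,\phi+1-\delta_n])$.
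\end{lem}

\begin{proof}
The lower bound follows from \eqref{eq:top}.

For the upper bound, let $X\in\PP_n(\psi)$ with $\psi>\phi+1-\delta_n$. Then $\psi>\phi$, so $\Hom(\Ic^nX,E)=0$. By the triangle \eqref{eq:tri}, $\Hom(X,\Rc_nE)$ therefore injects into
\[
\Hom(\Ic^nX,E'[1])\cong\Hom(\Ic^{n-1}X,E'[1])\cong\Hom(\Ic^{n-1}X,E[1]).
\]
Here the first isomorphism is \eqref{eq:high}, and the second follows from (F3). Since $X\in\PP_{n-1}(\geq\psi+\delta_n)$, we have $\Ic^{n-1}X\in\QQ(>\phi+1)$. So the last group vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: existence.} We construct reasonable stability conditions $\rho_n=(\ZZ_n,\QQ_n)$ on $\T_n$ extending $\sigma_2,\dots,\sigma_n$. Let $\rho_2$ be $\sigma_2$, transported by $\Ic^2$. Suppose that $\rho_{n-1}$ is given, and let $X\in\PP_n(\psi)$ and $E\in\QQ_{n-1}(\phi)$. By \eqref{eq:high},
\[
\Hom(\Ic^nX,E)\cong\Hom(\Ic^{n-1}X,E),
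\]
and $\Ic^{n-1}X\in\QQ_{n-1}(\geq\psi+\delta_n)$. So this group vanishes unless $\phi-\psi\geq\delta_n$. Thus the decomposition $\T_n=\langle\Ic^n\D,\T_{n-1}\rangle$ has $g\geq\delta_n>0$.

Corollary~\ref{cor:sod} gives a reasonable $\rho_n$ extending $\sigma_n$ and $\rho_{n-1}$. It has the support property if $\sigma_2,\dots,\sigma_n$ do. If $N=\infty$, put $\QQ(\phi)=\bigcup_n\QQ_n(\phi)$. Each axiom of a stability condition involves only finitely many objects, so it can be checked in some $\T_n$. The formula for the central charge holds on the generators $\Ic^hX$ by (F1).

\textbf{Step 2: uniqueness.} Let $\rho'$ be any extension, and let $E\in\T_n$ with $n\geq2$ finite. Let $m\geq n$ be minimal such that $\T_m$ contains the HN factors of $E$. If $m>n$, then $\Rc_mE=0$. By Lemmas~\ref{lem:topamp} and~\ref{lem:amp}, $\Rc_m$ then kills all these factors. By \eqref{eq:tri} they lie in $\T_{m-1}$, a contradiction. Hence $\rho'$ restricts to every $\T_n$. Induction on $n$ and the uniqueness in Corollary~\ref{cor:sod} give $\rho'|_{\T_n}=\rho_n$.

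\textbf{Step 3: local finiteness.} Suppose that $\delta=\inf_h\delta_h>0$, and let $|I|<\delta$. Let $A\to E\to B$ be a triangle with vertices in $\QQ(I)$ and with $E\in\T_n$, $n\geq2$. Let $m\geq n$ be minimal with $A,B\in\T_m$.

If $m>n$, then $\Rc_mB\cong\Rc_mA[1]$. By Lemma~\ref{lem:topamp}, both $\Rc_mA$ and $\Rc_mB$ lie in $\PP_m(I+[0,1-\delta])$. This interval has length less than $1$, so both objects vanish. This contradicts the choice of $m$.

Hence all strict subobjects and quotients of $E$ lie in $\QQ_n(I)$. That category has finite length, because $\rho_n$ is reasonable.

\textbf{Step 4: the converse.} Suppose that an extension exists. Let $X'\in\PP_h(\phi)$ and $X\in\PP_{h-1}(\psi)$ with $\phi>\psi$. Then
\[
\Hom(X',X)\cong\Hom(\Ic^hX',\Ic^{h-1}X)=0.
\]
This says that $\sigma_h\leq\sigma_{h-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
Write $\sigma=(Z,\PP)$ and $\sigma_h=\sigma-\kappa h$. For $0<\kappa<1$ apply Theorem~\ref{thm:main}(1) and~(2). For $\kappa<0$ apply Theorem~\ref{thm:main}(3).

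For $\kappa\geq1$ the $\sigma_h$ are separated with respect to the functors $\Ic^h$ and $\Rc_h$, by (F3). Lemma~\ref{lem:sep} gives an extension $(\ZZ,\QQ)$. The slicing of any other extension contains $\QQ$, and so equals it. A chain of strict subobjects of $E\in\QQ(I)$ gives a chain of strict subobjects of $\Rc_hE\in\PP_h(I)$ for each $h\geq2$. Only finitely many of these objects are nonzero, and the $\Rc_h$ jointly detect isomorphisms. So $\QQ$ is locally-finite.

Finally, suppose that $\kappa=0$ and that an extension $(\ZZ,\QQ)$ exists. By \eqref{eq:high} and \eqref{eq:low}, the functor $\Rc_1[1]$ maps $\QQ(\phi)$ into $\PP(\phi)$. By (F1) we have $\ZZ=Z\circ\Rc_1[1]$, so $\Rc_1$ kills no semistable object. By Lemma~\ref{lem:amp} it kills no nonzero object. Now take $X\neq0$, and let $Y$ be the cone of the morphism $\Ic^3X\to\Ic^2X$ corresponding to $\id_X$. Then $\Rc_1Y=0$, while $\Rc_2Y\cong X\neq0$. This is a contradiction.
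\end{proof}

\appendix
\section{Gluing separated slicings}\label{app}

We write $\mathcal X*\mathcal Y$ for the class of objects $E$ that fit in a triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative by the octahedral axiom.

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Each object is killed by all but finitely many $R_i$, so the central charge is defined. It takes nonzero objects of $\QQ(\phi)$ to $\R_{>0}e^{i\pi\phi}$, and clearly $\QQ(\phi+1)=\QQ(\phi)[1]$.

Let $X\in\PP_i(\phi)$ and $X'\in\PP_j(\phi')$ with $\phi>\phi'$. Applying (G) to $X$ and $X'[-1]$ gives $\Hom(F_iX,F_jX')=0$. Hence $\Hom(\QQ(\phi),\QQ(\phi'))=0$.

Call $E$ \emph{sorted} if $E\in F_{j_1}X_1*\dots*F_{j_m}X_m$ with semistable $X_l$ of non-increasing phases. Grouping equal phases gives an HN filtration of $E$. Applying $R_i$ shows that the $X_l$ with $j_l=i$ refine the HN filtration of $R_iE$. So all remaining assertions follow once we know that every object is sorted.

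It suffices to show that if $E$ is sorted with $m$ terms, then every object of $E*F_iX$ is sorted, for all $i$ and all $X\in\D_i$. We argue by induction on $m$. For $m=0$, apply $F_i$ to the HN filtration of $X$.

For $m>0$ write $E\in E'*F_jX_m$, where $E'$ is sorted with $m-1$ terms. Let $\psi$ be the phase of $X_m$. Write $X\in X^+*X^-$ with $X^+\in\PP_i(>\psi)$ and $X^-\in\PP_i(\leq\psi)$. We claim that every object of $F_jX_m*F_iX^+$ lies in $F_iY*F_jX'$ for some $Y\in\PP_i(>\psi)$ and $X'\in\PP_j(\psi)$. If $i\neq j$, the extension splits by (G). If $i=j$, then by (G) the object is the image of an object of $\PP_i(\geq\psi)$, which we truncate at $\psi$. This proves the claim.

Thus any given object of $E*F_iX$ lies in $G*F_jX'*F_iX^-$ for some $G\in E'*F_iY$. By induction $G$ is sorted. All its phases are $\geq\psi$, because $R_kG\in\PP_k(\geq\psi)$ for every $k$. Appending $F_jX'$ and the image of the HN filtration of $X^-$ completes the induction.
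\end{proof}

\end{document}
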